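\documentstyle[12pt]{article}
\begin{document}

\newenvironment{mproof}{\begin{trivlist}\item[]{\em Proof: }}{\hfill$\Box$\end{trivlist}}
\newcommand{\cw}{{\cal W}}
\newcommand{\cp}{{\cal P}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\Hom}{{\rm Hom}}

\begin{center}
{\Large\bf Homology for Tame Algebras:\\[2mm]
A negative solution of Skowro\'nski's problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Skowro\'nski asked in 1992 whether a tame triangular algebra is simply connected if and only if its first Hochschild cohomology group vanishes. We show that both implications fail over every algebraically closed field. There is a tame simply connected algebra of dimension 28 with an outer derivation. For each $n\ge2$ there is a tame triangular algebra with fundamental group $\ZZ/n$, and its derivations are all inner when the characteristic does not divide $n$. Derivations are computed from the integral homology of a two-dimensional complex, and tameness is obtained by degeneration to a string algebra.
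\end{abstract}

\section{Introduction}

The derivations of an algebra with a distinguished diagonal are often governed by the topology of a complex. Power \cite{power} developed this principle for reflexive operator algebras. He showed that an automorphism fixing the diagonal has local implementing operators which are unique up to scalars. Multiplicativity makes the scalars into a cocycle, and a maximal tree argument removes them when the first integral homology group vanishes. In the present paper we carry this method over to the representation theory of finite-dimensional algebras, where it settles a problem of Skowro\'nski.

Let $k$ be an algebraically closed field. A basic connected $k$-algebra $A$ is {\em triangular} if its quiver has no oriented cycle. Each presentation $A\cong kQ/I$ has a fundamental group \cite{mvp}, and a triangular algebra is {\em simply connected} if all these groups are trivial \cite{as}. Write $\HH^1(A)$ for the space of derivations of $A$ modulo inner derivations. Skowro\'nski \cite[Problem 1]{sko} asked whether the equivalence
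\[
A \hbox{ is simply connected}\ \Longleftrightarrow\ \HH^1(A)=0
\]
holds for every {\em tame} triangular algebra. Some restriction on $A$ is needed. For instance, in characteristic zero the incidence algebra of a triangulated projective plane has no outer derivations, by Gerstenhaber and Schack \cite{gs}.

There is much evidence for a positive answer. Skowro\'nski \cite{sko} showed that the two conditions are equivalent when they are imposed on all convex subcategories at once. The equivalence itself was proved for representation-finite algebras by Buchweitz and Liu \cite{bl}, and for tame tilted, tame quasi-tilted and tame weakly shod algebras in \cite{amp}, \cite{act} and \cite{al}. Le Meur \cite{lm} treated piecewise hereditary algebras, and Assem, Bustamante and Le Meur treated standard laura algebras \cite{abl1} and special biserial algebras \cite{abl2}. To our knowledge neither implication had been decided for tame triangular algebras in general. Our main result is that both are false, in every characteristic.

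The homological method shows where to look. We attach a finite 2-complex $K$ to each algebra in a suitable class and obtain
\[
\HH^1(A)\cong \Hom(H_1(K;\ZZ),k)\oplus k^{b},
\]
where $b$ counts certain paths which run parallel to an arrow. The first summand consists of the Schur derivations, those which rescale the arrows. Torsion in $H_1(K;\ZZ)$ can escape this summand, and the second summand is not controlled by the topology at all. For example, the first of our algebras has Cartan matrix
\[
\left[\begin{array}{cccccccc}
1&1&2&1&0&0&0&0\\
 &1&1&1&1&1&0&0\\
 & &1&1&1&1&1&0\\
 & & &1&0&1&1&1\\
 & & & &1&1&1&1\\
 & & & & &1&0&1\\
 & & & & & &1&1\\
 & & & & & & &1
\end{array}\right].
\]
Its complex is simply connected, and the single entry 2 carries an outer derivation.

The difficulty is to attach enough 2-cells without making the algebra wild. We do this with commutativity relations between maximal paths, chosen so that deleting one side of each relation leaves a string algebra. When $H_2(K;\ZZ)=0$ this deletion is a degeneration, and a theorem of Geiss \cite{geiss} gives tameness. Thus the first homology group determines the Schur derivations, while the second is used to control the representation type.

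Several of the tools have earlier sources. The relation between diagonal derivations and characters of the fundamental group is due to Assem and de la Pe\~na \cite{ap}; see also de la Pe\~na and Saor\'{\i}n \cite{ps}. Bardzell and Marcos \cite{bm} showed that the fundamental group is independent of the presentation when no nonzero path bypasses an arrow, and Bustamante \cite{bus} introduced a cell complex for a general bound quiver. Degeneration to special biserial algebras was used to prove tameness by Crawley-Boevey \cite{cb} and by Erdmann and Skowro\'nski \cite{es}. We prove the versions that we need. What is new is the construction of the algebras in section 4.

Throughout, $k$ is algebraically closed and of arbitrary characteristic. Paths are composed from left to right, and $e_i$ is the trivial path at the vertex $i$. Our quivers have no multiple arrows, so a path can be written as the list of its vertices. Thus $[134]$ is the path $1\to3\to4$. Two paths are {\em parallel} if they have the same initial vertex and the same final vertex.

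\section{Patterns and their algebras}

A {\em pattern} $\cp$ consists of the following data.

(i) A finite connected quiver $Q$ with no oriented cycles and no multiple arrows.

(ii) A set $\cw$ of paths of length at least two, none of which is a proper subpath of another.

(iii) A collection of ordered pairs $(p,q)$ of distinct parallel members of $\cw$, called {\em cells}. No path belongs to two cells.

Call a path {\em allowed} if it has length at most one or is a subpath of a member of $\cw$. Call it {\em retained} if it is allowed and is not the second member of a cell. Condition (ii) has two consequences which we use repeatedly. A path which properly contains a member of $\cw$ is not allowed, and every proper subpath of an allowed path is retained.

Let $I\subseteq kQ$ be the linear span of the paths which are not allowed and of the differences $q-p$, for the cells $(p,q)$. More generally, for $c\in k$ define $I_c$ in the same way, using $q-cp$ in place of $q-p$.
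\vspace{.2in}

\noindent{\bf Proposition 2.1}\ \ {\it Each $I_c$ is an admissible ideal, and the retained paths form a basis of $kQ/I_c$. The structure constants in this basis are polynomials in $c$.}

\begin{mproof}
The paths which are not allowed span an ideal. If $w\in\cw$ and $\alpha$ is an arrow, then each of $\alpha w$ and $w\alpha$ is zero or is not allowed. Since the two members of a cell are parallel, it follows that $I_c$ is an ideal. It is admissible because it involves only paths of length at least two and $Q$ has no oriented cycle. The cells are disjoint, so the retained paths span a complement to $I_c$. Finally, modulo $I_c$ a product of retained paths is zero, a retained path, or $c$ times a retained path, and which case occurs does not depend on $c$.
\end{mproof}

We write $A(\cp)=kQ/I$. This is a connected triangular algebra with quiver $Q$.

An algebra is {\em tame} if, in each dimension, all but finitely many isomorphism classes of indecomposable modules lie in finitely many one-parameter families. A {\em string algebra} is a quotient of a path algebra by an admissible ideal spanned by paths, subject to two conditions. Each vertex is the start of at most two arrows and the end of at most two arrows. For each arrow $\alpha$ there is at most one arrow $\beta$ with $\alpha\beta\ne0$, and at most one arrow $\gamma$ with $\gamma\alpha\ne0$. An algebra $B$ is a {\em degeneration} of $A$ if, in the affine variety of structure constants of unital associative algebras of dimension $\dim A$, it lies in the Zariski closure of the set of algebras isomorphic to $A$.

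The following are the only substantial results that we quote.
\vspace{.2in}

\noindent{\bf Theorem 2.2}\ \ {\it (i)} \cite{ww}, \cite{br} {\it Every string algebra is tame.}

{\it (ii)} \cite{geiss} {\it A finite-dimensional algebra which has a tame degeneration is tame.}
\vspace{.2in}

Say that $\cp$ is a {\em string pattern} if, at each vertex $x$,

(a) at most two arrows start and at most two arrows end, and

(b) distinct retained paths of length two with middle vertex $x$ have no arrow in common.

\noindent These conditions say precisely that $kQ/I_0$ is a string algebra. The algebra $A(\cp)$ need not be special biserial, since the second members of the cells are nonzero in it.

Finally, a {\em bypass} is an allowed path of length at least two which is parallel to an arrow. We say that $\cp$ is {\em regular} if every bypass belongs to $\cw$ and lies in no cell. In that case each bypass is annihilated on both sides by the radical of $A(\cp)$. Moreover, if $\alpha$ is an arrow from $i$ to $j$, then $e_iA(\cp)e_j$ has a basis consisting of $\alpha$ and the bypasses parallel to $\alpha$.

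\section{Cellular Homology}

\noindent{\bf Definition 3.1}\ \ The {\it complex} $K(\cp)$ of a pattern is obtained from the underlying graph of $Q$ by attaching a disc along the closed walk $pq^{-1}$ for each cell $(p,q)$.
\vspace{.2in}

We recall the fundamental group of a presentation \cite{mvp}. Let $J$ be an admissible ideal of $kQ$. A {\em minimal relation} is an element $\sum_{i=1}^m c_iw_i$ of $J$, where $m\ge2$, the $w_i$ are distinct parallel paths, the $c_i$ are nonzero, and no nonempty proper subsum lies in $J$. The group $\pi_1(Q,J)$ is the quotient of the fundamental group of the graph $Q$ obtained by identifying any two paths which occur in a common minimal relation. In general it depends on $J$, and not only on the algebra $kQ/J$.
\vspace{.2in}

\noindent{\bf Proposition 3.2}\ \ {\it If $\cp$ is regular, then every presentation of $A(\cp)$ has fundamental group isomorphic to $\pi_1(K(\cp))$.}

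\begin{mproof}
Let $\nu:kQ\to A(\cp)$ be a surjective homomorphism with admissible kernel $J$. Complete sets of primitive orthogonal idempotents are conjugate, up to order. So, after composing $\nu$ with an inner automorphism and relabelling by an automorphism of $Q$, we may assume that $\nu(e_i)=e_i$ for all $i$. Neither operation changes the fundamental group.

For each arrow $\alpha$ the element $\nu(\alpha)$ is now the sum of $\lambda_\alpha\alpha$, with $\lambda_\alpha\ne0$, and a combination of bypasses. The radical annihilates the bypasses. Hence $\nu(w)=\lambda_ww$ for each path $w$ of length at least two, where $\lambda_w$ is the product of the $\lambda_\alpha$ along $w$. It follows that $J$ is spanned by the paths which are not allowed and the elements $\lambda_q^{-1}q-\lambda_p^{-1}p$, for the cells $(p,q)$.

A minimal relation cannot involve a path which lies in $J$. Since the cells are disjoint, the minimal relations are therefore the nonzero multiples of the elements $\lambda_q^{-1}q-\lambda_p^{-1}p$. The resulting identifications are those made by the discs of $K(\cp)$.
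\end{mproof}

By a {\em Schur automorphism} of $A(\cp)$ we mean an automorphism which fixes each $e_i$ and multiplies each arrow by a scalar. The next proposition is the counterpart, in our setting, of the cocycle argument of \cite[Lemma 4.5]{power}.
\vspace{.2in}

\noindent{\bf Proposition 3.3}\ \ {\it Let $\cp$ be a regular pattern with $b$ bypasses, and put $A=A(\cp)$ and $K=K(\cp)$. Then
\[
\HH^1(A)\cong\Hom(H_1(K;\ZZ),k)\oplus k^b .
\]
The group of Schur automorphisms, modulo those which are inner, is isomorphic to $\Hom(H_1(K;\ZZ),k^*)$.}

\begin{mproof}
Let $D$ be a derivation and let $a=\sum_ie_iD(e_i)$. Then $ae_j-e_ja=-D(e_j)$ for all $j$. Adding an inner derivation, we may thus assume that $D$ vanishes on the $e_j$. It then preserves each space $e_iAe_j$, and so for each arrow $\alpha$
\begin{equation}\label{der}
D(\alpha)=f(\alpha)\alpha+\sum_w c_ww,
\end{equation}
where $w$ runs over the bypasses parallel to $\alpha$.

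Conversely, any scalars $f(\alpha)$ and $c_w$ determine, by (\ref{der}), a derivation $D$ of $kQ$ which vanishes on the $e_j$. Let $x$ be a path of length at least two and let $f(x)$ be the sum of the $f(\alpha)$ along $x$. Replacing an arrow of $x$ by a bypass gives a path which properly contains a member of $\cw$. Therefore
\[
D(x)\equiv f(x)x\pmod I .
\]
Thus $D$ preserves $I$ if and only if $f(p)=f(q)$ for every cell $(p,q)$, that is, if and only if $f$ is a cellular 1-cocycle of $K$. There is no condition on the $c_w$.

An inner derivation which vanishes on the $e_j$ is implemented by an element commuting with them. As $A$ is triangular, such an element has the form $\sum_i\mu_ie_i$ with $\mu_i\in k$. These derivations are exactly those for which $f$ is a coboundary and all the $c_w$ vanish. Hence $\HH^1(A)\cong H^1(K;k)\oplus k^b$, and $H^1(K;k)\cong\Hom(H_1(K;\ZZ),k)$.

Similarly, nonzero scalars $\lambda_\alpha$ define a Schur automorphism exactly when $\lambda_p=\lambda_q$ for every cell. This automorphism is inner exactly when it is implemented by some $\sum_i\mu_ie_i$ with $\mu_i\in k^*$. The quotient group is $H^1(K;k^*)\cong\Hom(H_1(K;\ZZ),k^*)$.
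\end{mproof}

We now turn to the second homology group.
\vspace{.2in}

\noindent{\bf Theorem 3.4}\ \ {\it If $\cp$ is a string pattern and $H_2(K(\cp);\QQ)=0$, then $A(\cp)$ is tame.}

\begin{mproof}
The hypothesis says that the boundaries of the discs are linearly independent rational 1-chains. So there is a rational function $\omega$ on the arrows, extended additively to paths, with $\omega(q)-\omega(p)=1$ for every cell $(p,q)$. Clearing denominators, we may take $\omega$ to be integer valued, with $\omega(q)-\omega(p)=N$ for a fixed integer $N\geq1$.

For $\epsilon\in k$ put $A_\epsilon=kQ/I_{\epsilon^N}$. By Proposition 2.1 these algebras form a polynomial curve in the variety of structure constants. If $\epsilon\ne0$, the automorphism of $kQ$ given by $\alpha\mapsto\epsilon^{\omega(\alpha)}\alpha$ maps $q-\epsilon^Np$ to $\epsilon^{\omega(q)}(q-p)$. It therefore maps $I_{\epsilon^N}$ onto $I$, and $A_\epsilon\cong A(\cp)$. Since $k^*$ is Zariski dense in $k$, the string algebra $A_0$ is a degeneration of $A(\cp)$. Now apply Theorem 2.2.
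\end{mproof}

\noindent{\bf Corollary 3.5}\ \ {\it Let $\cp$ be a string pattern with $V$ vertices, $E$ arrows and $F$ cells. If $V-E+F=1$ and $\pi_1(K(\cp))$ is finite, then $H_2(K(\cp);\QQ)=0$ and $A(\cp)$ is tame.}

\begin{mproof}
The complex is connected, its first Betti number is zero and its Euler characteristic is one. So its second Betti number is zero.
\end{mproof}

\noindent{\bf Example 3.6}\ \ The most obvious source of torsion does not give a counterexample. Take arrows $a,b$ from 1 to 2 and $a',b'$ from 2 to 3, with the relations $aa'=bb'$ and $ab'=ba'$. The associated complex is a projective plane. In characteristic different from two, however, the relations are equivalent to
\[
(a+b)(a'-b')=0,\qquad (a-b)(a'+b')=0 .
\]
So the algebra is a string algebra, and rescaling the new arrows gives outer derivations. Regular patterns exclude such changes of presentation.

\section{The Main Result}

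\noindent{\bf Theorem 4.1}\ \ {\it Over every algebraically closed field $k$ there is a tame triangular algebra $\Lambda$, of dimension 28 and with eight simple modules, which is simply connected and has $\HH^1(\Lambda)\cong k$.}
\vspace{.2in}

\noindent{\bf Theorem 4.2}\ \ {\it For every algebraically closed field $k$ and every $n\ge2$ there is a tame triangular algebra $\Lambda_n$, with $4n+8$ simple modules, all of whose presentations have fundamental group $\ZZ/n$, and for which
\[
\HH^1(\Lambda_n)\cong\Hom(\ZZ/n,k).
\]
In particular, if the characteristic of $k$ does not divide $n$, then $\HH^1(\Lambda_n)=0$ although $\Lambda_n$ is not simply connected.}
\vspace{.2in}

One of $n=2$ and $n=3$ is available in each characteristic, so the two theorems refute the two implications of Skowro\'nski's problem over every algebraically closed field.

In both proofs we compute $\pi_1(K(\cp))$ from a maximal tree. The generators are the arrows outside the tree, the arrows in the tree are set equal to 1, and each cell $(p,q)$ gives the relation $p=q$.
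\vspace{.2in}

\noindent{\bf The proof of Theorem 4.1}

Let $Q$ have the vertices $1,\dots,8$ and the twelve arrows
\[
[12],\ [13],\ [23],\ [24],\ [34],\ [35],\ [46],\ [47],\ [56],\ [57],\ [68],\ [78].
\]
Take the five cells
\[
([134],[124]),\quad([2356],[246]),\quad([347],[357]),
\]
\[
([468],[478]),\quad([578],[568]),
\]
and let $\cw$ consist of these ten paths together with $[123]$. The only member of $\cw$ of length greater than two is $[2356]$, and its subpaths $[235]$ and $[356]$ are not in $\cw$. So we have a pattern $\cp$. Put $\Lambda=A(\cp)$.

The retained paths of length two are
\[
[123],\ [134],\ [235],\ [347],\ [356],\ [468],\ [578].
\]
Their first arrows are distinct, and so are their second arrows. No vertex has more than two incoming or two outgoing arrows. Thus $\cp$ is a string pattern. The only longer retained path is $[2356]$, and so $\dim\Lambda=8+12+7+1=28$.

The allowed paths of length at least two have the pairs of endpoints
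\[
(1,3),\ (1,4),\ (2,5),\ (2,6),\ (3,6),\ (3,7),\ (4,8),\ (5,8).
\]
Only the first pair is joined by an arrow. Hence $[123]$ is the only bypass, and $\cp$ is regular with $b=1$.

The arrows $[12]$, $[23]$, $[35]$, $[56]$, $[68]$, $[46]$, $[78]$ form a maximal tree. The fourth and fifth cells give $[47]=1$ and $[57]=1$. The third cell then gives $[34]=1$, the second gives $[24]=1$, and the first gives $[13]=1$. Thus $\pi_1(K(\cp))$ is trivial, and $\Lambda$ is simply connected by Proposition 3.2.

Since $8-12+5=1$, Corollary 3.5 shows that $\Lambda$ is tame. By Proposition 3.3 we have $\HH^1(\Lambda)\cong k$. This space is spanned by the derivation which sends $[13]$ to $[123]$ and annihilates the vertices and the other arrows. \hfill$\Box$
\vspace{.2in}

For Theorem 4.2 we use a chain of $n+1$ blocks. Each block carries a loop $g_i$, the cells between the blocks force the ratio $g_{i-1}^{-1}g_i$ to be independent of $i$, and cones at the two ends kill $g_0$ and $g_n$.

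Fix $n\ge2$. Let $Q_n$ have the $4n+8$ vertices
\[
s,\ t,\qquad u_i,\ z_i\ \ (0\le i\le n+1),\qquad v_i,\ w_i\ \ (0\le i\le n),
\]
and the following $7n+12$ arrows:
\[
\begin{array}{ll}
{[u_iv_i]},\ [z_iv_i],\ [z_iw_i],\ [v_iu_{i+1}],\ [v_iz_{i+1}],\ [w_iu_{i+1}]&(0\le i\le n),\\[1mm]
{[u_iz_i]}&(1\le i\le n),\\[1mm]
{[su_0]},\ [sz_0],\ [u_0w_0],\ [w_nz_{n+1}],\ [u_{n+1}t],\ [z_{n+1}t].&
\end{array}
\]
Every arrow is increasing for the order
\[
s<u_0<z_0<v_0<w_0<u_1<\dots<u_{n+1}<z_{n+1}<t,
\]
so there is no oriented cycle. Take the following $3n+5$ cells $(p,q)$, and let $\cw$ be the set of paths which occur in them.
\[
\begin{array}{llll}
 & p & q & \\[1mm]
U_0 & [u_0v_0u_1] & [u_0w_0u_1] & \\
U_i & [u_iz_iw_iu_{i+1}] & [u_iv_iu_{i+1}] & (1\le i\le n)\\
Z_i & [z_iw_iu_{i+1}z_{i+1}] & [z_iv_iz_{i+1}] & (0\le i\le n-1)\\
Z_n & [z_nv_nz_{n+1}] & [z_nw_nz_{n+1}] & \\
V_i & [v_{i-1}u_iv_iz_{i+1}v_{i+1}] & [v_{i-1}z_iv_iu_{i+1}v_{i+1}] & (1\le i\le n-1)\\
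S & [su_0v_0] & [sz_0v_0] & \\
S' & [sz_0w_0] & [su_0w_0] & \\
T & [v_nu_{n+1}t] & [v_nz_{n+1}t] & \\
T' & [w_nz_{n+1}t] & [w_nu_{n+1}t] &
\end{array}
\]

\noindent{\bf Lemma 4.3}\ \ {\it These data form a string pattern $\cp_n$ which has no bypasses.}

\begin{mproof}
We first check that no member of $\cw$ is a proper subpath of another. Suppressing subscripts, the members of length two either involve $s$ or $t$ or have one of the forms
\[
uvu,\quad zvz,\quad uwu,\quad zwz .
\]
The subpaths of length two of the longer members have the forms
\[
uzw,\quad zwu,\quad wuz,\quad vuv,\quad vzv,\quad uvz,\quad zvu .
\]
The two lists are disjoint. Also, each member of length three passes through some $w_i$, and no member of length four does so. Thus $\cp_n$ is a pattern.

The list of arrows shows that no vertex has more than two incoming or two outgoing arrows. The retained paths of length two, sorted by their middle vertex, are as follows.
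\[
\begin{array}{lll}
u_0: & [su_0v_0] & \\
z_0: & [sz_0w_0] & \\
u_i: & [v_{i-1}u_iv_i],\ \ [w_{i-1}u_iz_i] & (1\le i\le n)\\
z_i: & [v_{i-1}z_iv_i],\ \ [u_iz_iw_i] & (1\le i\le n)\\
v_0: & [u_0v_0u_1] & \\
v_i: & [u_iv_iz_{i+1}],\ \ [z_iv_iu_{i+1}] & (1\le i\le n-1)\\
v_n: & [z_nv_nz_{n+1}] & \\
w_i: & [z_iw_iu_{i+1}] & (0\le i\le n)\\
u_{n+1}: & [v_nu_{n+1}t] & \\
z_{n+1}: & [w_nz_{n+1}t] &
\end{array}
\]
Two paths in the same row never share an arrow, so $\cp_n$ is a string pattern.

To exclude bypasses, give $u_i$ and $z_i$ the level $2i$, give $v_i$ and $w_i$ the level $2i+1$, and give $s$ and $t$ the levels $-1$ and $2n+3$. Each arrow raises the level by one, except for the arrows $[u_iz_i]$, which preserve it. There is at most one exceptional arrow at each even level, and none at odd levels. A path of length at least two which is parallel to an arrow raises the level by at most one. It therefore consists of one exceptional arrow and one other arrow, and so is one of
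\[
[u_iz_iv_i],\quad[v_{i-1}u_iz_i],\quad[u_iz_iw_i],\quad[w_{i-1}u_iz_i]\qquad(1\le i\le n).
\]
The first two are not allowed. The last two are not parallel to arrows, since for $1\le i\le n$ there is no arrow $u_i\to w_i$ and no arrow $w_{i-1}\to z_i$.
\end{mproof}

\noindent{\bf Lemma 4.4}\ \ {\it $\pi_1(K(\cp_n))\cong\ZZ/n$.}

\begin{mproof}
As a maximal tree take the path
\[
[s\,z_0\,w_0\,u_1\,z_1\,w_1\cdots u_n\,z_n\,w_n\,u_{n+1}\,t]
\]
together with the arrows $[u_0w_0]$, $[w_nz_{n+1}]$ and $[u_iv_i]$ for $0\le i\le n$. The remaining arrows are $[su_0]$, $[z_{n+1}t]$ and
\[
g_i=[z_iv_i],\qquad g_i'=[v_iz_{i+1}],\qquad [v_iu_{i+1}]\qquad(0\le i\le n).
\]
The cells $U_i$ give $[v_iu_{i+1}]=1$ and the cells $Z_i$ give $g_i'=g_i^{-1}$, for $0\le i\le n$. The cell $S'$ gives $[su_0]=1$, after which $S$ gives $g_0=1$. The cell $T'$ gives $[z_{n+1}t]=1$, after which $T$ gives $g_n=1$. Finally $V_i$ gives
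\[
g_i^{-1}g_{i+1}=g_{i-1}^{-1}g_i\qquad(1\le i\le n-1).
\]
This accounts for all the cells. With $g_0=1$ and $h=g_1$, the last relations are equivalent to $g_i=h^i$ for $0\le i\le n$. The group is therefore $\langle h\mid h^n=1\rangle$.
\end{mproof}

\noindent{\bf The proof of Theorem 4.2}

Put $\Lambda_n=A(\cp_n)$. By Lemma 4.3 the pattern is regular, with $b=0$. Propositions 3.2 and 3.3, together with Lemma 4.4, give the fundamental groups and the formula for $\HH^1(\Lambda_n)$. Since
\[
(4n+8)-(7n+12)+(3n+5)=1,
\]
Corollary 3.5 shows that $\Lambda_n$ is tame. \hfill$\Box$
\vspace{.2in}

The two constructions can be combined, and the discrepancy made as large as we please.
\vspace{.2in}

\noindent{\bf Corollary 4.5}\ \ {\it Let $G$ be a free product of finitely many finite cyclic groups, possibly trivial, and let $b\ge0$. There is a tame triangular algebra $A$, all of whose presentations have fundamental group $G$, with $\HH^1(A)\cong\Hom(G,k)\oplus k^b$.}

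\begin{mproof}
Take $b$ copies of the pattern of Theorem 4.1, and one copy of $\cp_n$ for each nontrivial factor $\ZZ/n$ of $G$. If this list is empty, let $A=k$. Otherwise arrange the patterns in a row and identify the unique sink of each with the unique source of the next. Keep the same sets of paths and cells.

Each new vertex has two incoming and two outgoing arrows, and no allowed path passes through it. So we obtain a regular string pattern with $b$ bypasses. Its complex is a one-point union of the given complexes. It therefore has fundamental group $G$ and trivial second rational homology. Apply Propositions 3.2 and 3.3 and Theorem 3.4.
\end{mproof}

\noindent{\bf Remark 4.6}\ \ The algebras $\Lambda$ and $\Lambda_n$ have infinite representation type, as they must by \cite{bl}. Indeed, factoring out all vertices other than $4,5,6,7$, or all vertices other than $u_0,z_0,v_0,w_0$, leaves the path algebra of a 4-cycle with alternating orientation.

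Suppose that the characteristic does not divide $n$. By Proposition 3.3 the Schur automorphisms of $\Lambda_n$, modulo inner ones, form a cyclic group of order $n$, although every derivation is inner. So the integral homology which is used for automorphisms in \cite{power} holds strictly more information than Hochschild cohomology, even for tame algebras.

\section{Final Remarks}

Our argument for tameness gives no bound on the number of one-parameter families, and we have not determined the growth of $\Lambda$ or of $\Lambda_n$. It would be interesting to know whether Skowro\'nski's equivalence survives for domestic algebras, or for algebras of polynomial growth.

A second direction is to decide which groups occur as fundamental groups of tame triangular algebras. Corollary 4.5 gives all finite free products of finite cyclic groups, and Theorem 3.4 provides a purely combinatorial way to look for others. A regular string pattern whose complex is acyclic but not simply connected, and which has no bypasses, would be of particular interest. Its algebra would be tame and not simply connected, while having neither outer derivations nor outer Schur automorphisms over any algebraically closed field.

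\begin{thebibliography}{99}

\bibitem{abl1} I. Assem, J.C. Bustamante and P. Le Meur, Coverings of laura algebras: the standard case, J. Algebra 323 (2010).

\bibitem{abl2} I. Assem, J.C. Bustamante and P. Le Meur, Special biserial algebras with no outer derivations, Colloq. Math. 125 (2011).

\bibitem{act} I. Assem, F.U. Coelho and S. Trepode, Simply connected tame quasi-tilted algebras, J. Pure Appl. Algebra 172 (2002).

\bibitem{al} I. Assem and M. Lanzilotta, The simple connectedness of a tame weakly shod algebra, Comm. Algebra 32 (2004).

\bibitem{amp} I. Assem, E.N. Marcos and J.A. de la Pe\~na, The simple connectedness of a tame tilted algebra, J. Algebra 237 (2001).

\bibitem{ap} I. Assem and J.A. de la Pe\~na, The fundamental groups of a triangular algebra, Comm. Algebra 24 (1996).

\bibitem{as} I. Assem and A. Skowro\'nski, On some classes of simply connected algebras, Proc. London Math. Soc. 56 (1988).

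\bibitem{bm} M.J. Bardzell and E.N. Marcos, $H^1(\Lambda)$ and presentations of finite dimensional algebras, Lecture Notes in Pure and Appl. Math. 224, Dekker, 2002.

\bibitem{bl} R.-O. Buchweitz and S. Liu, Hochschild cohomology and representation-finite algebras, Proc. London Math. Soc. 88 (2004).

\bibitem{bus} J.C. Bustamante, The classifying space of a bound quiver, J. Algebra 277 (2004).

\bibitem{br} M.C.R. Butler and C.M. Ringel, Auslander--Reiten sequences with few middle terms and applications to string algebras, Comm. Algebra 15 (1987).

\bibitem{cb} W. Crawley-Boevey, Tameness of biserial algebras, Arch. Math. 65 (1995).

\bibitem{es} K. Erdmann and A. Skowro\'nski, Weighted surface algebras, J. Algebra 505 (2018).

\bibitem{geiss} C. Geiss, On degenerations of tame and wild algebras, Arch. Math. 64 (1995).

\bibitem{gs} M. Gerstenhaber and S.D. Schack, Simplicial cohomology is Hochschild cohomology, J. Pure Appl. Algebra 30 (1983).

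\bibitem{lm} P. Le Meur, Topological invariants of piecewise hereditary algebras, Trans. Amer. Math. Soc. 363 (2011).

\bibitem{mvp} R. Mart\'{\i}nez-Villa and J.A. de la Pe\~na, The universal cover of a quiver with relations, J. Pure Appl. Algebra 30 (1983).

\bibitem{ps} J.A. de la Pe\~na and M. Saor\'{\i}n, On the first Hochschild cohomology group of an algebra, Manuscripta Math. 104 (2001).

\bibitem{power} S.C. Power, Homology for operator algebras I: Spectral homology for reflexive algebras, J. Funct. Anal. 131 (1995).

\bibitem{sko} A. Skowro\'nski, Simply connected algebras and Hochschild cohomologies, in Representations of Algebras (Ottawa, 1992), CMS Conf. Proc. 14, Amer. Math. Soc., 1993.

\bibitem{ww} B. Wald and J. Waschb\"usch, Tame biserial algebras, J. Algebra 95 (1985).

\end{thebibliography}

\end{document}
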